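# Nuclear PDFs at high scales: persistence of nuclear modifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent comparison of global analyses of nuclear parton distribution functions (nPDFs) found that nuclear modifications become weaker, yet more significant, between Q = 2 and 10 GeV. We determine how far this trend can go, at LO, NLO and NNLO and without a parametrization in $x$ or $A$. To each nucleus belongs a scale-independent function $\rho_A$, which determines both its gluon and its quark singlet modification. This function gives lower bounds on the modification and its uncertainty at finite scales. As $Q\to\infty$, the modification ratios of all flavors converge to $\rho_A$ along trajectories moving to small $x$. A nonzero gluon or singlet modification therefore never disappears. Its momentum-weighted mean does decay, but only as a power of $\ln\ln Q$, which we compute with its coefficient. The significance obeys a zero–one law governed by one conserved integral. Finally, evolution never removes an error in the assumed $A$-dependence of the gluon or singlet.

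## 1 Introduction

Greve et al. [1] compare the nCTEQ26 [2], EPPS21 [3] and nNNPDF3.0 [4] analyses. They observe that the modification ratios approach unity as the scale rises, while their uncertainties shrink. They also find that the $A$-dependence of the uncertainties differs between analyses and between flavors. Here we derive the laws that govern these features for any admissible input.

The slow scale dependence of shadowing has been studied numerically and in models [5]. The closest earlier asymptotic analysis is Ref. [6], which treats gluon shadowing at small $x$ in the LO double-logarithmic approximation. Ref. [7] computes the drift and width in $\ln x$ of the proton's momentum distribution and bounds its speed of evolution.

Three of our ingredients are known:

- the moment-space solution of DGLAP evolution, with its scale-independent integration constants [8]; nonsinglet moment ratios were applied to nuclei in Ref. [9];
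- the complex branch points of the singlet eigenvalues, which cancel in the full solution [10];
- the spectral method for local limit theorems [11].

The new step is to use a branch point to show that the dominant integration constant alone retains the entire singlet input. To our knowledge this result, and the limit laws for nuclear modifications below, have not appeared before.

## 2 Theoretical input

The index $i$ runs over the gluon and the individual quarks and antiquarks, and $\Sigma$ is the sum of all quarks and antiquarks. We write

$$R_i^A=\frac{f_i^A}{f_i^0},\qquad f_i^0=\frac{Zf_i^p+(A-Z)f_i^n}{A},\qquad \Delta f_i=f_i^A-f_i^0 .$$

By isospin symmetry, $\Sigma^0$ and $g^0$ are the same for all nuclei. Both $f^A$ and $f^0$ carry total momentum one.

We start at a scale $Q_0$ above the last flavor threshold used, with $n_f\in\{4,5,6\}$. An input, of either sign, is *admissible* if it has bounded support and

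$$\int dx\,x^{N-1}|f_i(x,Q_0)|<\infty\quad\text{for all }N>N_0,$$

where $N_0\in[1,9/5]$ is fixed. This allows $xf_i$ to grow as fast as $x^{-0.8}$, and it allows support beyond $x=1$. All inputs below are admissible.

Let $a=\alpha_s/2\pi$ and $t=\int_{Q_0^2}^{Q^2}a\,d\ln\mu^2$. Then $\partial_ta=-aB(a)$, where the polynomial $B$ has $B(0)=b_0=11/2-n_f/3$. We take $B>0$ on $[0,a_0]$, with $a_0=a(Q_0)$. It follows that

$$a=O(e^{-b_0t}),\qquad t=b_0^{-1}\ln\ln Q^2+O(1).$$

The moments $f(z,t)=\int dx\,x^{z-1}f(x,t)$ obey

$$\partial_tf=\Gamma(z,a)f,\qquad \Gamma=\Gamma_0+a\Gamma_1+\dots+a^n\Gamma_n .\tag{1}$$

Beyond LO we use only flavor symmetry, momentum conservation and the general form of the kernels. Each kernel consists of flavor-diagonal $1/(1-x)_+$ and $\delta(1-x)$ terms, plus a function whose moments converge absolutely for $N>1$. Hence $\Gamma_j$ is holomorphic for $\operatorname{Re}z>1$, and on vertical strips

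$$\Gamma_j(z)=-\mathsf A_j\ln z+O(1),\tag{2}$$

with $\mathsf A_j$ real and diagonal and $\mathsf A_0\ge8/3$. These properties hold in the $\overline{\rm MS}$ scheme through NNLO [12]. The proofs apply at any fixed order that shares them.

The pair $(\Sigma,g)$ evolves with a $2\times2$ matrix $\gamma=\gamma_0+a\gamma_1+\dots$. The entries of $\gamma_0$ are

$$\gamma_{qq}=\frac43\Big[\frac32+\frac1{z(z+1)}-2S_1\Big],\qquad \gamma_{qg}=\frac{n_f(z^2+z+2)}{z(z+1)(z+2)},$$

$$\gamma_{gq}=\frac43\,\frac{z^2+z+2}{(z-1)z(z+1)},\qquad \gamma_{gg}=6\Big[\frac1{z(z-1)}+\frac1{(z+1)(z+2)}-S_1\Big]+b_0,$$

where $S_1(z)=\sum_{j\ge1}[1/j-1/(z+j)]$. For real $N>1$ define

$$D=(\gamma_{qq}-\gamma_{gg})^2+4\gamma_{qg}\gamma_{gq},\qquad \lambda=\frac{\gamma_{qq}+\gamma_{gg}+\sqrt D}{2},\qquad \eta=\frac{\lambda-\gamma_{gg}}{\gamma_{qg}} .$$

The left eigenvector $\ell_0$ of $\Gamma_0$ for the eigenvalue $\lambda$ has quark entries $\eta$ and gluon entry 1. Let $r$ be the right eigenvector with $\ell_0r=1$. At $N=2$ one has $\lambda=0$, $\eta=1$ and $\sum_ir_i=1$.

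**Lemma 1.** *For $N>1$, the eigenvalue $\lambda(N)$ is simple and is the largest one of $\Gamma_0(N)$, and $\ell_0,r>0$. For real $k\neq0$, all eigenvalues of $\Gamma_0(N+ik)$ have real part below $\lambda(N)$. Moreover $\lambda''>0$, and $-\lambda'$ maps $(1,\infty)$ onto $(0,\infty)$.*

*Proof.* The eigenvalues are $\lambda$, $\lambda-\sqrt D$ and the nonsinglet value $\gamma_{qq}$. Since $\gamma_{qg},\gamma_{gq}>0$, we have $\lambda>\max(\gamma_{qq},\gamma_{gg})$. This gives the first statement.

The LO kernels $P_{ij}(x)$ are nonnegative for $x<1$. Replacing $N$ by $N+ik$ therefore does not increase the modulus of any off-diagonal entry. It lowers the real part of each diagonal entry by at least

$$h(k)=\min_i\int_0^1dx\,x^{N-1}[1-\cos(k\ln x)]P_{ii}(x)>0 .$$

Gershgorin's theorem, applied to the matrix with entries $r_i(N)^{-1}\Gamma_{0,ij}(N+ik)\,r_j(N)$, bounds the real parts of all eigenvalues by $\lambda(N)-h(k)$.

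For small $k$, $h(k)$ exceeds a positive multiple of $k^2$, while $\operatorname{Re}\lambda(N+ik)=\lambda-\lambda''k^2/2+O(k^4)$. Thus $\lambda''>0$. Finally, $\lambda\to\infty$ as $N\to1$, and $\lambda=-\frac83\ln N+O(1)$ as $N\to\infty$. By convexity, $\lambda'$ increases from $-\infty$ to $0$. ∎

We also need to know that a branch point of $\lambda$ lies in the half-plane where all admissible moments are holomorphic.

**Lemma 2.** *$D$ has a simple zero $z_*$ with $|z_*-(2+0.6i)|<0.2$. In particular, $\operatorname{Re}z_*>9/5$.*

*Proof.* Write $D=(d-i\kappa s)(d+i\kappa s)$, where $\kappa=\sqrt{16n_f/3}$ and

$$d=\frac{10}3S_1-\frac6{z-1}+\frac{22}{3z}-\frac{22}{3(z+1)}+\frac6{z+2}-\frac72+\frac{n_f}3,$$

$$s=\Big[1+\frac2{z(z+1)}\Big](z-1)^{-1/2}(z+2)^{-1/2}.$$

At $z_1=2+0.6i$ one has $S_1=1.5270+0.2328i$ and $S_1'=0.3746-0.0878i$. To within $10^{-3}$,

$$d=-0.341+\tfrac{n_f}{3}+2.664i,\qquad d'=2.293-3.453i,$$

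$$s=0.530-0.262i,\qquad s'=-0.251+0.358i .$$

For $F=d-i\kappa s$ this gives:

| $n_f$ | $F(z_1)$ | $F'(z_1)$ |
|---|---|---|
| 4 | $-0.22+0.21i$ | $3.95-2.29i$ |
| 5 | $-0.03-0.07i$ | $4.14-2.16i$ |
| 6 | $0.18-0.34i$ | $4.32-2.03i$ |

In each case $|F(z_1)|<0.4$ and $|F'(z_1)|>4.5$.

We bound the remainder of the linear Taylor approximation on the circle $z=z_1+h$, $|h|=0.2$. A term $1/(p+h)$ contributes at most $0.04/[|p|^2(|p|-0.2)]$. Using $|z_1-1|>1.16$ and $|z_1+j|>2+j$, the remainder of $d$ is at most

$$0.04\,(0.28+4.65+1.02+0.30+0.10)<0.26 .$$

The function $s$ is a sum of products of negative powers of $z+j$. Its Taylor coefficients at $z_1$ are therefore bounded in modulus by the positive coefficients of $s(2-h)$. Its remainder is at most $s(1.8)-s(2)+0.2\,s'(2)<0.024$, since $s(1.8)<0.8012$, $s(2)=2/3$ and $s'(2)=-5/9$.

As $\kappa<5.66$, the remainder of $F$ is below $0.4$. On the circle,

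$$|F(z_1+h)-F'(z_1)h|<0.8<|F'(z_1)h| .$$

By Rouché's theorem, $F$ has exactly one zero in the disc, counted with multiplicity. At that point the other factor of $D$ equals $2i\kappa s\ne0$. ∎

## 3 Comparison of PDFs across scales

We look for a row vector $\ell(z,a)=(\ell_q,\ell_g)$ with

$$aB(a)\,\partial_a\ell=\ell\,(\gamma-\lambda),\qquad \ell(z,0)=(\eta,1).\tag{3}$$

Expand $(\gamma-\lambda)/B=\sum_ja^jM_j$ and $\ell=\sum_ja^j\ell_j$. Then

$$\ell_j\,(j-M_0)=\sum_{p=1}^j\ell_{j-p}M_p .\tag{4}$$

For example, $\ell_1=\ell_0\gamma_1(b_0+\lambda-\gamma_0)^{-1}$.

The eigenvalues of $M_0$ are $0$ and $-\sqrt D/b_0$. The recursion is therefore uniquely solvable unless $\sqrt D=-jb_0$ for some $j\ge1$. For the positive root at real $N>1$ this never happens. Since $a=0$ is a regular singular point, the series converges for small $a$, locally uniformly in $z$ [13]. The linear equation (3) extends it to $[0,a_0]$, holomorphically in $z$.

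By (1) and (3), the amplitude

$$c(z)=e^{-\lambda(z)t}\big[\ell_q(z,a)\,\Sigma(z,t)+\ell_g(z,a)\,g(z,t)\big]\tag{5}$$

is independent of $t$. It is analytic near $(N_0,\infty)$. With $c^A$ and $c^0$ the amplitudes of $f^A$ and $f^0$, we define

$$\rho_A(N)=\frac{c^A(N)}{c^0(N)} .$$

Momentum conservation gives $\ell(2,a)=(1,1)$, so $c^0(2)=\rho_A(2)=1$. Any zeros of $c^0$ are thus isolated, and we exclude them throughout. Also $c=\lim_{t\to\infty}e^{-\lambda t}\ell_0f$. Hence $\rho_A$ is unchanged by a change of factorization scheme $f\to(1+O(a))f$.

Eq. (5) is one combination of two independent functions. One might expect that a gluon modification could be cancelled in it by a quark modification. The next theorem excludes this.

**Theorem 1.** *If the amplitude $c$ of an admissible input vanishes on a set with an accumulation point in $(N_0,\infty)$, then $\Sigma=g=0$. Thus, for a given baseline, $\rho_A$ on any interval determines both $\Delta\Sigma$ and $\Delta g$. In particular, $\rho_A\equiv1$ if and only if both vanish.*

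*Proof.* By analyticity, $c$ vanishes near $(N_0,\infty)$. Let $H=\{\operatorname{Re}z>N_0\}$. Let $E\subset H$ be the set where $D=j^2b_0^2$ for some integer $j\ge0$. Since $D$ is not constant, $E$ is closed and discrete in $H$, so $H\setminus E$ is connected. On $H\setminus E$ the recursion (4) is solvable for either sign of $\sqrt D$, and $\gamma_{qg}\ne0$. We can therefore continue $\ell(z,a_0)$ along every path in this set.

Start at a real $N\notin E$, go to a point near $z_*$, circle $z_*$ once and return along the same path. By Lemma 2 this loop can be chosen in $H\setminus E$, and it reverses the sign of $\sqrt D$. It turns $\ell$ into the solution $\tilde\ell$ of (3) for the other singlet eigenvalue $\tilde\lambda$.

The input moments are single-valued on $H$. The identity $c=0$ continues along the loop, so near $N$ both $\ell(z,a_0)$ and $\tilde\ell(z,a_0)$ annihilate $(\Sigma,g)(z,0)$.

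As $a\to0$, these two rows tend to $(\eta,1)$ and $(\eta-\sqrt D/\gamma_{qg},1)$, which are linearly independent. Moreover, $e^{-\lambda t}\ell$ and $e^{-\tilde\lambda t}\tilde\ell$ solve the same linear equation $\partial_t\psi=-\psi\gamma$. They are therefore independent at $t=0$ as well.

It follows that $\Sigma(z,0)=g(z,0)=0$ near $N$, and hence on $H$. Uniqueness of the Mellin transform gives $\Sigma=g=0$. The remaining statements follow by taking differences of inputs. ∎

At NLO with thresholds at the quark masses, $\Sigma$ and $g$ are continuous and their moment evolution is invertible. The conclusion then extends down to the parametrization scale of a fit.

Theorem 1 has a consequence at finite scales. Let $J$ be the set of $N>N_0$ for which $\ell_q,\ell_g>0$ for all $a\in[0,a_0]$. At LO this is all of $(N_0,\infty)$. At any order it contains a neighborhood of 2, because $\ell(2,a)=(1,1)$.

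**Corollary 1.** *Let the nPDFs be supported in $x\le1$, and let $N\in J$. At every scale at which the baseline is positive,*

$$\rho_A(N)=\sum_i\int_0^1dx\,w_i\,R_i^A(x,Q),\qquad w_i=\frac{\ell_i\,x^{N-1}f_i^0(x,Q)}{\sum_j\ell_jf_j^0(N,Q)},\tag{6}$$

*where $\ell_i=\ell_q$ for every quark and antiquark. Consequently,*

$$\inf_{i,x}R_i^A(x,Q)\le\inf_J\rho_A\le1\le\sup_J\rho_A\le\sup_{i,x}R_i^A(x,Q).\tag{7}$$

*Unless $\Delta\Sigma=\Delta g=0$, at least one of the two inner inequalities is strict.*

*Proof.* Eq. (6) is the definition of $\rho_A$ written out. The weights are positive and have total integral one, which gives (7). Strictness follows from Theorem 1. ∎

A value of $\rho_A$ computed at one scale thus limits how much the deepest shadowing can weaken at any other scale. For example, at LO with five flavors $\eta(3/2)\simeq0.572$, and the ratio

$$\frac{\int dx\,\sqrt x\,\big(g^A+\eta(3/2)\,\Sigma^A\big)}{\int dx\,\sqrt x\,\big(g^0+\eta(3/2)\,\Sigma^0\big)}$$

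does not depend on $Q$.

Differentiating (5) for $\Delta f$ at $N=2$ gives a sum rule, valid at every scale:

$$L_A\equiv\rho_A'(2)=\int dx\,x\ln x\,(\Delta\Sigma+\Delta g)+K(a)\int dx\,x\,\Delta\Sigma .\tag{8}$$

Here $K(a)=\partial_N(\ell_q-\ell_g)|_{N=2}$.

To find $K(0)=\eta'(2)$, differentiate the two components of $\ell_0\gamma_0=\lambda\ell_0$ at $N=2$ and subtract. This gives $(16/9+n_f/3)\,\eta'=v_g-v_q$, with

$$v_q=-(\gamma_{qq}+\gamma_{gq})'=\frac{4\pi^2}9-1,\qquad v_g=-(\gamma_{qg}+\gamma_{gg})'=\pi^2-\frac{65}{24}+\frac{11n_f}{72}.$$

These agree with the drift rates of Ref. [7]. Therefore

$$K(a)=\frac{40\pi^2-123+11n_f}{8(16+3n_f)}+O(a),$$

with leading term $1.318$ for $n_f=5$. The higher terms follow from (4).

## 4 Nuclear modifications and their significance

To pass from moments to pointwise statements we need a uniform estimate of the Mellin inversion. It assumes no positivity of the inputs or of the higher-order kernels. We write $y=\ln(1/x)$.

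**Lemma 3.** *Let $I\subset(N_0,\infty)$ be a compact interval. There are $\epsilon,\delta,\beta>0$ such that, as $t\to\infty$ and uniformly in $N\in I$ and $y\in\mathbb R$,*

$$x^Ne^{-\lambda(N)t}f_i(x,t)=\int_{-\epsilon}^{\epsilon}\frac{dk}{2\pi}\,e^{iky+t[\lambda(N+ik)-\lambda(N)]}\,(r_ic)(N+ik)+O(e^{-\delta t}).\tag{9}$$

*On the integration range, $\operatorname{Re}\lambda(N+ik)\le\lambda(N)-\beta k^2$.*

*Proof.* The last statement follows from $\lambda''>0$. Put $z=N+ik$. The input moments are bounded on this strip. For bounded $k$, the matrix $W=\Gamma-\Gamma_0$ is $O(e^{-b_0t})$ and hence integrable in $t$. We split the inversion integral into three ranges.

*Small $k$.* By Lemma 1 and continuity, there are $\epsilon>0$ and $\delta\in(0,b_0)$ such that $e^{(\Gamma_0-\lambda(z))t}=r\ell_0+O(e^{-\delta t})$ for $|k|\le\epsilon$. The vector $G=e^{-\lambda(z)t}f$ obeys

$$G(t)=e^{(\Gamma_0-\lambda)t}G(0)+\int_0^tdt'\,e^{(\Gamma_0-\lambda)(t-t')}W(t')G(t').$$

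Gronwall's inequality shows that $G$ is bounded. The same equation then gives $(1-r\ell_0)G=O(e^{-\delta t})$. By (5), $\ell_0G=c+O(a)$. Hence $G=rc+O(e^{-\delta t})$, which yields the integral in (9).

*Large $k$.* By (2), the Euclidean norm obeys

$$\partial_t\|f\|\le\big[-(8/3-Ca)\ln|z|+C\big]\|f\| .$$

Since $a$ is integrable, $\|f\|\le C'e^{Ct}|z|^{C'-8t/3}$. For large $t$ and $|k|\ge k_1\ge e^C$, this is $O(|k|^{-t})$, with integral $O(k_1^{-t})$. We choose $k_1$ so that also $\ln k_1>1-\min_I\lambda$. This range then contributes $O(e^{-t})$ to (9).

*Intermediate $k$.* On the compact set $N\in I$, $\epsilon\le|k|\le k_1$, Lemma 1 gives $\|e^{\Gamma_0t}\|\le Ce^{(\lambda(N)-\delta)t}$, after decreasing $\delta$ if necessary. By Gronwall's inequality, the integrable term $W$ changes only the constant. ∎

Define the trajectories

$$x_N(t)=e^{\lambda'(N)t}.$$

Along each of them $x$ decreases like a power of $\alpha_s(Q)$. Smaller $N$ corresponds to smaller $x$.

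**Theorem 2.** *For every flavor $i$, uniformly for $N$ in compact intervals on which $c^0\neq0$,*

$$R_i^A\big(x_N(t),t\big)=\rho_A(N)+O(1/t).\tag{10}$$

*Unless $\Delta\Sigma=\Delta g=0$, every flavor therefore satisfies*

$$\liminf_{Q\to\infty}\ \sup_x|R_i^A(x,Q)-1|\ \ge\ \sup_N|\rho_A(N)-1|\ >\ 0 .$$

*Proof.* At $y=-\lambda'(N)t$, the exponent in (9) is $-t\lambda''k^2/2-it\lambda'''k^3/6+O(tk^4)$. Apply Laplace's method with $k=q/\sqrt t$. The corrections of relative order $t^{-1/2}$ are odd in $q$ and integrate to zero. The right side of (9) becomes

$$(2\pi\lambda''t)^{-1/2}\,\big[r_i(N)c(N)+O(1/t)\big].$$

Since $r_i>0$, dividing the expressions for $f^A$ and $f^0$ gives (10). The strict inequality is Theorem 1. ∎

The modification does weaken on average. To state the rate, let

$$v=-\lambda'(2),\qquad \sigma^2=\lambda''(2),\qquad u=\frac{y-vt}{\sigma\sqrt t},$$

and let $\varphi(u)$ be the standard normal density. For $n_f=5$, $v\simeq5.73$ and $\sigma^2\simeq13.8$.

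**Theorem 3.** *Suppose $\Delta\Sigma$ and $\Delta g$ do not both vanish. Then $\rho_A-1$ has a zero of finite order $m\ge1$ at $N=2$, and*

$$\sum_i\int dx\,x\,|f_i^A-f_i^0|\ \sim\ \frac{|\rho_A^{(m)}(2)|}{m!\,(\sigma^2t)^{m/2}}\int du\,|\varphi^{(m)}(u)| .\tag{11}$$

*If $L_A\neq0$, the right side is $|L_A|\sqrt{2/(\pi\sigma^2t)}$, which decays like $(\ln\ln Q)^{-1/2}$.*

*Proof.* Finiteness of $m$ is Theorem 1. Consider any input with $c(z)=\mu(z-2)^m+\dots$, now allowing $m\ge0$. Set $N=2$ and $k=q/(\sigma\sqrt t)$ in (9). At fixed $u$, dominated convergence gives

$$(\sigma\sqrt t)^{m+1}x^2f_i\ \to\ r_i(2)\,\mu\int\frac{dq}{2\pi}\,(iq)^me^{iqu-q^2/2}=r_i(2)\,\mu\,\varphi^{(m)}(u).\tag{12}$$

To control the tails, use (9) at $N=2-\operatorname{sgn}(u)/\sqrt t$. There $|c(N+ik)|\le C(t^{-1/2}+|k|)^m$, so the right side of (9) is $O(t^{-(m+1)/2})$. In addition,

$$x^{2-N}e^{\lambda(N)t}=e^{(N-2)(y-vt)+O(1)}=e^{-\sigma|u|+O(1)} .$$

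The left side of (12) is thus bounded by $Ce^{-\sigma|u|}$, and (12) holds in $L^1(du)$.

Apply this to $\Delta f$, for which $\mu=\rho_A^{(m)}(2)/m!$. Eq. (11) follows from $x\,|dx|=x^2\sigma\sqrt t\,du$ and $\sum_ir_i(2)=1$. For $m=1$, use $\int|\varphi'|\,du=\sqrt{2/\pi}$. ∎

We turn to the evidence for nuclear effects. An nPDF set has finitely many members, each of which may have its own baseline. A *band prescription* assigns a closed interval to the list of values that a quantity $X$ takes on these members. We require its endpoints to be continuous in these values. We also require the interval to transform like $X$ under $X\to\alpha X+\alpha'$, for all real $\alpha,\alpha'$. Symmetric and asymmetric Hessian bands and central replica intervals all qualify.

**Theorem 4.** *Let $P_A(Q)$ be the momentum of the central baseline carried by those $(i,x)$ at which the band of $R_i^A$ excludes unity. As $Q\to\infty$,*

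$$P_A\to\begin{cases}1&\text{if the band of }L_A\text{ excludes }0,\\[2pt] 0&\text{if }0\text{ lies in the interior of that band.}\end{cases}$$

*Proof.* A fixed $u$ corresponds to $x=x_N(t)$ with $N=2-u/(\sigma\sqrt t)+O(1/t)$. For each member and flavor, Theorem 2 gives

$$R_i^A-1=-\frac{L_A\,u}{\sigma\sqrt t}+O(1/t).\tag{13}$$

For $u\ne0$, the band of $-\sigma\sqrt t\,(R_i^A-1)/u$ therefore converges to the band of $L_A$. For large $t$, the band of $R_i^A$ excludes unity in the first case and contains it in the second.

By (12) with $m=0$, the baseline momentum density converges in $L^1$ to $r_i(2)\varphi(u)$, whose total mass is one. Integrating over $u$ and summing over flavors proves the claim. ∎

In the limit, "weaker" is thus always true in the mean. Whether the effect ends up significant over almost all of the momentum is decided by the single number (8), which can be evaluated at the starting scale. If $L_A>0$, Eq. (13) also shows that every flavor eventually has shadowing on the small-$x$ side of $x=e^{-vt}$ and antishadowing on the other side. This includes sea quarks with no antishadowing in the input.

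## 5 $A$-dependence

At $Q=2$ GeV, Ref. [1] finds different uncertainty patterns in $A$ for the strange quark and the gluon. Let $\delta X$ be the symmetric Hessian uncertainty or the replica standard deviation of $X$. In this section all members and nuclei share one proton baseline, as in nCTEQ26.

**Corollary 2.**

*(a) For every nucleus and flavor, $\delta R_i^A(x_N(t),t)=\delta\rho_A(N)+O(1/t)$. The strange and gluon uncertainties therefore have the same limiting $A$-dependence.*

*(b) The limit $\delta\rho_A(N)$ is positive except at isolated $N$, unless the input uncertainties of $\Sigma^A$ and $g^A$ both vanish. Under the assumptions of Corollary 1, it is also a lower bound at finite scales:*

$$\sum_i\int_0^1dx\,w_i\,\delta R_i^A(x,Q)\ \ge\ \delta\rho_A(N).$$

*(c) Fix nuclei $A_j$, constants $\alpha_j$ and one flavor $i$. Then*

$$\sum_j\alpha_j\big[R_i^{A_j}(x_N(t),t)-1\big]\to0$$

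*for all $N$ in some interval if and only if*

$$\sum_j\alpha_j\,\Delta g^{A_j}=\sum_j\alpha_j\,\Delta\Sigma^{A_j}=0$$

*identically in $x$ and $Q$.*

*Proof.* The uncertainty $\delta$ is a seminorm on lists of member values. Part (a) follows from (10). The inequality in (b) follows from (6) and the triangle inequality.

The square of $\delta\rho_A$ is a positive combination of squared differences between members. If its zeros accumulate, Theorem 1 shows that each such difference has zero gluon and singlet. This proves the rest of (b).

In (c), the amplitude $c^0$ is common to all nuclei. By (10), the limit is the amplitude of $\sum_j\alpha_j\Delta f^{A_j}$ divided by $c^0$. Theorem 1 applies to this input. ∎

It is known that evolution preserves a factorized $A$-dependence; see, e.g., Ref. [14] for scaling with short-range correlations. Part (c) gives the converse. Such scaling cannot emerge as an exact limit over a range of trajectories, even in one flavor, unless the gluon and singlet inputs already obey it.

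Likewise, suppose two interpolations in $A$ give different gluon or singlet inputs for oxygen. By Theorems 1 and 2, their ratios $R_i^{\rm O}$ have different limits in every flavor, on all but isolated trajectories. Parametrization bias in these distributions is not removed by raising the scale.

## 6 Summary

The weakening of nuclear modifications seen in Ref. [1] cannot continue to zero uniformly in $x$. The modification moves to smaller $x$ and approaches a flavor-independent profile $\rho_A$, which determines the whole gluon and singlet input. Its momentum-weighted mean decays as a power of $\ln\ln Q$. Its eventual significance over the momentum-carrying region is set by the conserved integral $L_A$. The uncertainty patterns in $A$ of all flavors converge to the common function $\delta\rho_A$.

These results concern leading-twist, fixed-order evolution and involve no new fit. The limits are approached slowly, since $t$ grows by only about $0.18$ between 10 GeV and 1 TeV [7]. They should not be used as numerical approximations at the LHC. Theorem 1, the sum rules (6) and (8), the bounds (7) and the bound in Corollary 2(b) involve no large-$Q$ approximation. The quantities $\rho_A$ and $L_A$ therefore allow global analyses, and their $A$-dependence, to be compared without choosing a scale.
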